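\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cz}{Calder\'on--Zygmund\ }

\begin{document}
\title{On the sharp weak-to-strong inequality for Calder\'on--Zygmund operators with $A_p$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
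\maketitle
\tableofcontents

\section{Introduction and history of the question}

Suppose that we know the weak type norms of a \cz operator $T$ and of its transpose $T'$ with respect to a weight $w\in A_p$. How large can the norm of $T$ on $L^p(w)$ be? This paper answers the question up to a constant factor, for every $1<p<\infty$.

That the norm is finite has been known since the work of Hunt--Muckenhoupt--Wheeden \cite{HMW} and Coifman--Fefferman \cite{CF}. The quantitative theory began with Buckley's estimate of the maximal function \cite{Buc}, and continued with the sharp bounds for the Ahlfors--Beurling and Hilbert transforms \cite{PV}, \cite{Pet}. In 2010 P\'erez, Treil and Volberg \cite[Theorem 2.1]{PTV} proved that every \cz operator satisfies
\begin{equation}\label{ptv}
\|T\|_{L^2(w)}\le c_1[w]_{A_2}+c_2\big(\|T\|_{L^2(w)\to L^{2,\infty}(w)}+\|T'\|_{L^2(w^{-1})\to L^{2,\infty}(w^{-1})}\big),
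\end{equation}
and they deduced the bound $[w]_{A_2}\log(1+[w]_{A_2})$. Hyt\"onen \cite{H1} then used their reduction to prove the linear bound. It was later refined by the mixed $A_p$--$A_\infty$ estimates of \cite{HP}, \cite{HL}.

These later theorems do not compare the strong norm with the weak norms for a given weight. They do show that the first term of \eqref{ptv} is too large for such a comparison: for an operator normalized in $L^2(dx)$ it majorizes the left side by itself. The natural size of this term is $[w]_{A_2}^{1/2}$, or $[w]_{A_p}^{1/p}$ for general $p$, which is the supremum of the norms of the averaging operators over cubes.

For special operators the comparison follows from two weight theory. When $p=2$, the norm is comparable to testing constants, and hence to the weak norms, for the Hilbert transform (see \cite{LSSU}, \cite{Lac}) and, by the recent theorem of Li, Shen, Volberg and Wick \cite{LSVW}, for the vector of Riesz transforms. For $p\ne2$ the characterization in \cite{LSSW} uses quadratic testing. Alexis, Sawyer and Uriarte-Tuero \cite{ASU}, continuing \cite{Saw}, proved a weak-to-strong theorem in $L^2$ for smooth kernels and doubling measures. There the constants and the required smoothness depend on the doubling constants, which grow with $[w]_{A_2}$.

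We show that for general \cz operators the first term of \eqref{ptv} can be replaced by $[w]_{A_2}^{1/2}$ times an arbitrarily often iterated logarithm of $[w]_{A_2}$, and that it cannot be replaced by $[w]_{A_2}^{1/2}$. With $N$ iterations the best $c_2$ is of order $\sqrt N$. For other $p$ we find the corresponding power of $N$. It changes when $p$ or $p'$ crosses $1+d/\eps$, where $\eps$ is the H\"older exponent of the kernel.

Several tools are borrowed. Good and bad cubes are due to Nazarov, Treil and Volberg \cite{NTV}; we use them in the form given in \cite{H2}, and our long range estimates follow \cite{PTV}. Decomposing both functions into coronas and testing on bounded functions is the parallel corona method of Lacey, Sawyer, Shen and Uriarte-Tuero; see also \cite{Saw}. Spreading the mass of a stopping cube over its parent comes from the Davis decomposition \cite{Dav} and from \cite{LMP}. Cantor measures paired with point masses in their gaps appear in \cite{LSU}. The new ingredients are the choice of marked cubes in Section \ref{short} and the iterated construction in Section \ref{example}.

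\section{Main results}

Fix $d\ge1$, $1<p<\infty$ and $0<\eps\le1$. A \emph{\cz operator} is a bounded operator on $L^2(\R)$ which, for functions with disjoint compact supports, is represented by a kernel satisfying $|K(x,y)|\le|x-y|^{-d}$ and
\begin{equation}\label{kernel}
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{|x-x'|^\eps}{|x-y|^{d+\eps}},\qquad |x-x'|\le\tfrac12|x-y|.
\end{equation}
The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d,p,\eps$. In particular they do not depend on $\|T\|_{L^2(dx)}$. For a weight $w$ put $\sigma=w^{1-p'}$, $[w]_{A_p}=\sup_I\langle w\rangle_I\langle\sigma\rangle_I^{p-1}$, and
$$
W=\|T\|_{L^p(w)\to L^{p,\infty}(w)},\qquad W'=\|T'\|_{L^{p'}(\sigma)\to L^{p',\infty}(\sigma)}.
$$

Let $\log_{(N)}$ be the $N$-th iterate of $t\mapsto\max(1,\log_2t)$. Let $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and let $\log^*t$ be the least $j\ge0$ with $t\le\tow(j)$. Finally, put
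$$
\theta(p)=\begin{cases}1/p',&p\le1+d/\eps,\\ 0,&p>1+d/\eps.\end{cases}
$$

\begin{thm}\label{main}
For every \cz operator, every $w\in A_p$ and all integers $N,m\ge1$,
$$
\|T\|_{L^p(w)}\lesssim2^{-m}[w]_{A_p}^{1/p}\log_{(N)}[w]_{A_p}+N^{\theta(p')}W+N^{\theta(p)}W'+\min\{m^{1/p}W,\ m^{1/p'}W'\}.
$$
In particular, for $p=2$ and every $N\ge1$,
$$
\|T\|_{L^2(w)}\lesssim[w]_{A_2}^{1/2}\log_{(N)}[w]_{A_2}+\sqrt N\,(W+W').
$$
\end{thm}

The best choice of $N$ and $m$ removes the additive term, and the resulting bound is sharp in the whole range of parameters. For $Q\ge1$ and $\lambda>0$ let
$$
\Phi(Q,\lambda)=\sup\big\{\|T\|_{L^p(w)}:\ [w]_{A_p}\le Q,\ \ W+W'\le\lambda Q^{1/p}\big\},
$$
where the supremum is over \cz operators and weights.

\begin{thm}\label{formula}
Let $\theta=\max\{\theta(p),\theta(p')\}$ and $\theta_0=\min\{1/p,1/p'\}$. For all $Q\ge1$ and $\lambda>0$,
$$
\Phi(Q,\lambda)\approx\lambda Q^{1/p}\Big[\big(1+(\log^*Q-\log^*\lambda)_+\big)^{\theta}+\big(\log(2+1/\lambda)\big)^{\theta_0}\Big].
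$$
\end{thm}

The main part of the lower bound is attained by a single operator.

\begin{thm}\label{lower}
Let $p\le1+d/\eps$. There is a \cz operator $T$ with the following property. Whenever $\lambda\ge1$ and $\log^*Q-\log^*\lambda\ge C$, there is a weight with $[w]_{A_p}\le Q$ for which
$$
W\lesssim Q^{1/p},\qquad W'\lesssim\lambda Q^{1/p},\qquad\|T\|_{L^p(w)}\gtrsim(\log^*Q-\log^*\lambda)^{1/p'}\lambda Q^{1/p}.
$$
\end{thm}

\noindent{\bf Remarks.} 1. Since $1+d/\eps\ge2$, we have $\theta=\max\{1/p,1/p'\}$ if $\max\{p,p'\}\le1+d/\eps$, and $\theta=\min\{1/p,1/p'\}$ otherwise. For $p=2$ it is always $1/2$.

\noindent2. The inequality $\|T\|_{L^p(w)}\lesssim[w]_{A_p}^{1/p}+W+W'$ is therefore false for all $d,p,\eps$. It becomes true when $W+W'$ is multiplied by $(1+\log^*[w]_{A_p})^\theta$, and this factor is optimal.

\noindent3. Let $p\le1+d/\eps$ and let $N$ be large. In any inequality
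$$
\|T\|_{L^p(w)}\le c_1[w]_{A_p}^{1/p}\log_{(N)}[w]_{A_p}+c_2W+c_3W'
$$
we must have $c_3\gtrsim N^{1/p'}$, however large $c_1$ and $c_2$ are. To see this, take $Q=\tow(j)$ and $\lambda=\tow(j-N+1)$ in Theorem \ref{lower}, and let $j\to\infty$.

\medskip
Sections \ref{begin}--\ref{short} contain the proof of Theorem \ref{main}. Theorem \ref{lower} is proved in Section \ref{example}, and Theorem \ref{formula} in Section \ref{formulasec}.

\section{The beginning of the proof of Theorem \ref{main}}\label{begin}

Put $Q=[w]_{A_p}$, $A=Q^{1/p}$, $d\mu=\sigma\,dx$ and $d\nu=w\,dx$. For every cube $I$,
\begin{equation}\label{Ap}
\mu(I)^{1/p'}\nu(I)^{1/p}\le A|I|.
\end{equation}
The finite number $\|T\|_{L^p(w)}$ is the norm on $L^p(\mu)\times L^{p'}(\nu)$ of the form
$$
B(f,g)=\int T(f\sigma)\,g\,d\nu=\int f\,T'(gw)\,d\mu.
$$
The problem is symmetric under $(T,p,w)\leftrightarrow(T',p',\sigma)$. Since $[\sigma]_{A_{p'}}=Q^{p'-1}$, this exchange preserves $A$ and changes $\log_{(N)}Q$ by a bounded factor.

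\begin{lm}\label{weak}
$|B(\psi,u)|\lesssim W'\|\psi\|_\infty^{1/p'}\|\psi\|_{L^1(\mu)}^{1/p}\|u\|_{L^{p'}(\nu)}$.
\end{lm}

\begin{proof}
The weak type of $T'$ gives $\int_E|T'(uw)|\,d\mu\lesssim W'\mu(E)^{1/p}\|u\|_{L^{p'}(\nu)}$ for every measurable $E$. Take $E=\{|\psi|>t\}$, integrate over $0<t<\|\psi\|_\infty$, and apply H\"older's inequality.
\end{proof}

\begin{lm}\label{poisson}
For $t>0$ let $\Pi_t\psi(x)=\int t^\eps(t+|x-y|)^{-d-\eps}\psi(y)\,d\mu(y)$. Then $\|\Pi_t\|_{L^p(\mu)\to L^p(\nu)}\lesssim A$.
\end{lm}

\begin{proof}
We have $|\Pi_t\psi|\lesssim\sum_{j\ge0}2^{-j\eps}\sum_I\one_I|I|^{-1}\int_{3I}|\psi|\,d\mu$, where $I$ runs over a grid of cubes of side $2^jt$. By H\"older's inequality and \eqref{Ap}, the inner sum has $L^p(\nu)$ norm at most $CA\|\psi\|_{L^p(\mu)}$.
\end{proof}

\subsection{Reduction to good functions}

Let $\gamma=\eps/(2(d+\eps))$, and let $r$ be a large integer. A cube $I$ of a dyadic lattice $\cD$ is \emph{good} if $\dist(I,\partial R)\ge\ell(I)^\gamma\ell(R)^{1-\gamma}$ for all $R\in\cD$ with $\ell(R)\ge2^r\ell(I)$. Otherwise it is \emph{bad}. For the random lattice of \cite{H2}, the event that a given cube is bad has probability at most $C2^{-r\gamma}$ and is independent of the position of the cube.

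Let $\Delta_I^\mu$ be the martingale differences with respect to $\mu$. As $\mu$ is doubling, the measures of increasing dyadic cubes tend to infinity. Hence $f=\sum_I\Delta_I^\mu f$, unconditionally in $L^p(\mu)$. Let $f_{bad}$ be the sum over bad cubes. Orthogonality gives $\mathbb E\|f_{bad}\|_{L^2(\mu)}^2\lesssim2^{-r\gamma}\|f\|_{L^2(\mu)}^2$. Burkholder's theorem \cite{Bur} gives $\|f_{bad}\|_{L^q(\mu)}\le C_q\|f\|_{L^q(\mu)}$ for $1<q<\infty$, with $C_q$ independent of the measure. By interpolation,
$$
\big(\mathbb E\|f_{bad}\|_{L^p(\mu)}^p\big)^{1/p}\lesssim2^{-cr}\|f\|_{L^p(\mu)}.
$$
The same holds for $g\in L^{p'}(\nu)$. So for functions of norm one,
$$
|B(f,g)|\le\mathbb E|B(f-f_{bad},g-g_{bad})|+C2^{-cr}\|T\|_{L^p(w)}.
$$
Fix $r$ with $C2^{-cr}\le1/2$. It is now enough to estimate $B(f,g)$ for a fixed lattice $\cD$, when $f$ and $g$ are finite sums of martingale differences over good cubes and
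$$
\|f\|_{L^p(\mu)}=\|g\|_{L^{p'}(\nu)}=1.
$$
The ancestors of a good cube exhaust $\R$, so both functions are supported in one cube $I_0\in\cD$.

We write $\hat I$ for the dyadic parent of $I$, and call $I$ \emph{admissible} if $I$ or $\hat I$ is good. For admissible $I$,
\begin{equation}\label{adm}
\dist(I,\partial R)\ge2^{k(1-\gamma)}\ell(I)\qquad\text{if }R\in\cD,\ \ell(R)=2^k\ell(I),\ k>r.
\end{equation}

\section{Corona decomposition into bounded pieces}

Lemma \ref{weak} requires bounded functions. The bounds for the usual corona pieces involve the doubling constant of $\mu$, which we cannot afford, so we modify the pieces. In this section averages are taken with respect to $\mu$. For $F$ in a family of dyadic cubes, $\ch F$ denotes the set of its children, that is, of the maximal members of the family strictly inside $F$.

\begin{lm}\label{corona}
There are a finite family $\cF\ni I_0$ of dyadic subcubes of $I_0$ and, for $F\in\cF$, numbers $a_F>0$, cubes $F^*\in\{F,\hat F\}$, and functions $h_F$ and $v_F=c_F\one_{F^*}$ with the following properties.
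\begin{enumerate}
\item[(i)] $I_0^*=I_0$ and $v_{I_0}=0$. If $F\in\ch S$, then $F$ and $F^*$ are admissible, $F^*\subset S$, and $a_F\ge2a_S$.
\item[(ii)] $\sum_{F\in\ch S}\mu(F)\le\frac12\mu(S)$ and $\sum_Fa_F^p\mu(F)\lesssim1$.
\item[(iii)] $|h_S|+\sum_{F\in\ch S}|v_F|\lesssim a_S\one_S$. The functions $h_S$ and $v_F$, $F\in\ch S$, are constant on each child of $S$. Also $\|v_F\|_{L^1(\mu)}\le a_F\mu(F)$.
\item[(iv)] The functions $f_F=h_F-v_F$ satisfy $\int f_F\,d\mu=0$ and $\sum_Ff_F=f$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $D=2^{p+2}$ and $a_{I_0}=\langle|f|\rangle_{I_0}$. Suppose that $S$ and $a_S\ge\langle|f|\rangle_S$ have been chosen. Let $\cP$ be the family of maximal admissible cubes $P\subsetneq S$ with $\langle|f|\rangle_P>Da_S$. Then
\begin{equation}\label{avg}
|\langle f\rangle_R|\le Da_S\quad\text{if $R\subset S$ is dyadic and lies in no cube of $\cP$.}
\end{equation}
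Indeed, let $R'$ be the smallest cube with $R\subset R'\subset S$ which is admissible or equal to $S$. Each step from $R$ up to $R'$ leads to a bad cube, whose martingale difference vanishes. So $\langle f\rangle_R=\langle f\rangle_{R'}$, while $\langle|f|\rangle_{R'}\le Da_S$.

Let $\cP_1$ consist of the cubes of $\cP$ with a good parent. For $P\in\cP_1$ put $e_P=\mu(\hat P)^{-1}\int_P|f|\,d\mu$, and let
$$
\cP_2=\Big\{\hat P:\ P\in\cP_1,\ \ \sum_{R\in\cP_1,\ \hat R\supset\hat P}e_R>Da_S\Big\}.
$$
The function $\sum_{P\in\cP_1}e_P\one_{\hat P}$ has integral at most $a_S\mu(S)$. By Chebyshev's inequality, each of $\cP$ and $\cP_2$ covers a set of measure at most $\mu(S)/D$.

Let $\ch S$ consist of the maximal cubes of $\cP\cup\cP_2$. For $F\in\ch S$ put $F^*=\hat F$ if $F\in\cP_1$, and $F^*=F$ otherwise. Define
$$
a_F=\max\{2a_S,\langle|f|\rangle_F\},\qquad c_F=\frac1{\mu(F^*)}\int_Ff\,d\mu,\qquad h_S=f\one_{S\setminus\bigcup\ch S}+\sum_{F\in\ch S}v_F.
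$$
The function $f$ is constant on the dyadic cubes of some side $\ell_0$. By \eqref{avg} no smaller cube is ever selected, so the process stops. Properties (i) and (iv) are clear.

By \eqref{avg}, $|f|\le Da_S$ on $S\setminus\bigcup\ch S$. If $F\in\ch S\setminus\cP_1$, then $|c_F|\le Da_S$. For $F\in\cP_2$ this is \eqref{avg}. For $F\in\cP\setminus\cP_1$ it follows from \eqref{avg} because $\langle f\rangle_F=\langle f\rangle_{\hat F}$. These functions $v_F$ have disjoint supports. If $F\in\ch S\cap\cP_1$, then $|c_F|\le e_F$, and $\hat F\notin\cP_2$ by maximality. Looking at the smallest such $\hat F$ containing a given point, we get $\sum_{F\in\ch S\cap\cP_1}|v_F|\le Da_S$. No $F^*$ lies strictly inside a child of $S$. This proves (iii).

Finally, $\sum_{F\in\ch S}\mu(F)\le2^{-p-1}\mu(S)$, and therefore
$$
\sum_Fa_F^p\mu(F)\le\sum_F\langle|f|\rangle_F^p\mu(F)+\frac12\sum_Sa_S^p\mu(S).
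$$
The sets $F\setminus\bigcup\ch F$ are disjoint and have measure at least $\mu(F)/2$. So the dyadic maximal theorem bounds the first sum on the right, which gives (ii).
\end{proof}

Put $\alpha_F=a_F\mu(F)^{1/p}$ and $\varphi_F=a_F\one_F+|v_F|$. By the lemma, $|h_F|+|v_F|\lesssim\varphi_F$ and
\begin{equation}\label{major}
\|\varphi_F\|_{L^1(\mu)}\le2a_F\mu(F),\qquad\sum_{F:\,a_F\le t}\varphi_F\lesssim t\quad(t>0).
\end{equation}
Order any subfamily $\cA\subset\cF$ by increasing $a_F$, and use the inequality $(\sum_ix_i)^p\le p\sum_ix_i(\sum_{j\le i}x_j)^{p-1}$ for $x_i\ge0$. This gives
\begin{equation}\label{quasi}
\Big\|\sum_{F\in\cA}\varphi_F\Big\|_{L^p(\mu)}^p\lesssim\sum_{F\in\cA}a_F^{p-1}\|\varphi_F\|_{L^1(\mu)}\lesssim\sum_{F\in\cA}\alpha_F^p.
\end{equation}

The same construction for $g$, $\nu$, $p'$ gives a family $\cG$, numbers $b_G$ and $\beta_G=b_G\nu(G)^{1/p'}$, cubes $G^*$, and a decomposition $g=\sum_Gg_G$. The analogues of \eqref{major} and \eqref{quasi} hold. The letters $F,S$ will always denote cubes of $\cF$, and $G$ a cube of $\cG$. A given cube is $F^*$ for at most $2^d+1$ cubes $F$, and likewise for $\cG$.

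\begin{lm}\label{count}
Let $\cG(S)\subset\cG$, $S\in\cF$, be families such that each $G$ belongs to at most $n$ of them. If $|\psi_S|\lesssim\varphi_S$, then
$$
\sum_S\sum_{G\in\cG(S)}\Big(|B(\psi_S,g_G)|+\sum_{F\in\ch S,\ F^*\supset G^*}|B(v_F,g_G)|\Big)\lesssim n^{1/p'}W'.
$$
\end{lm}

\begin{proof}
Fix $S$ and let $Z_S=(\sum_{G\in\cG(S)}\beta_G^{p'})^{1/p'}$. Apply Lemma \ref{weak} with $u$ a sum of unimodular multiples of the $g_G$. By \eqref{major} and \eqref{quasi}, the terms with $\psi_S$ add up to at most $CW'\alpha_SZ_S$. In the same way, the terms with $v_F$ add up to at most $CW'$ times
\begin{multline*}
\sum_{F\in\ch S}|c_F|\mu(F^*)^{1/p}\Big(\sum_{G\in\cG(S),\,G^*\subset F^*}\beta_G^{p'}\Big)^{1/p'}\\
\le\Big(\sum_{F\in\ch S}|c_F|\mu(F^*)\Big)^{1/p}\Big(\sum_{G\in\cG(S)}\beta_G^{p'}\sum_{F\in\ch S,\,F^*\supset G^*}|c_F|\Big)^{1/p'}\lesssim\alpha_SZ_S,
\end{multline*}
where the last step is Lemma \ref{corona}(iii). H\"older's inequality gives $\sum_S\alpha_SZ_S\lesssim n^{1/p'}$.
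\end{proof}

\section{First reduction. The diagonal part}

We have to estimate $\sum_{F,G}B(f_F,g_G)$. Fix an integer $s\ge r+2$; at the end it will be a large multiple of $m$. Put $i(F)=\lfloor s^{-1}\log_2\ell(F^*)\rfloor$, and define $i(G)$ likewise.

Call a pair $(F,G)$ \emph{near} if $|i(F)-i(G)|\le1$ and the dyadic cubes $P\supset F^*$, $P'\supset G^*$ of side $2^{(i(F)+3)s}$ have intersecting closures. Thus
\begin{equation}\label{notnear}
\begin{gathered}
\text{if $(F,G)$ is not near and }2^{-s}\le\ell(F^*)/\ell(G^*)\le2^s,\\
\text{then }\dist(F^*,G^*)\ge2^s\max\{\ell(F^*),\ell(G^*)\}.
\end{gathered}
\end{equation}
Let $\kappa=(8d+1)\max\{p,p'\}$. A near pair is \emph{heavy} if $\mu(F)\ge2^{-\kappa s}\mu(P)$ and $\nu(G)\ge2^{-\kappa s}\nu(P')$. The other near pairs are \emph{light}.

\begin{lm}
We have
\begin{gather}
\Big|\sum_{\rm heavy}B(f_F,g_G)\Big|\lesssim\min\{s^{1/p}W,\ s^{1/p'}W'\},\label{heavy}\\
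\sum_{\rm light}\frac{a_F\mu(F)\,b_G\nu(G)}{\min\{|F^*|,|G^*|\}}\lesssim2^{-s}A.\label{light}
\end{gather}
\end{lm}

\begin{proof}
The heavy pairs with given $i(F),i(G),P,P'$ form a product $\cA\times\cB$. Each $F$ and each $G$ occurs in at most $3^{d+1}$ of these products. Fix one of them, and let $a=\max_{F\in\cA}a_F$.

Split $\cA$ into $O(s)$ groups. The first consists of the cubes with $a_F\le2^{-\kappa s}a$. In each of the others $a_F$ varies by a factor of at most $2$. Let $\psi$ be the sum of $f_F$ over one group. For the first group \eqref{major} gives $|\psi|\lesssim2^{-\kappa s}a\one_P$, and so by heaviness
$$
\|\psi\|_\infty^{1/p'}\|\psi\|_{L^1(\mu)}^{1/p}\lesssim2^{-\kappa s}a\,\mu(P)^{1/p}\le\max_{F\in\cA}\alpha_F.
$$
For any other group \eqref{major} bounds the same quantity by $C(\sum\alpha_F^p)^{1/p}$, with the sum taken over the group. Lemma \ref{weak}, \eqref{quasi} and H\"older's inequality now give
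$$
\Big|B\Big(\sum_{\cA}f_F,\sum_{\cB}g_G\Big)\Big|\lesssim s^{1/p'}W'\Big(\sum_{\cA}\alpha_F^p\Big)^{1/p}\Big(\sum_{\cB}\beta_G^{p'}\Big)^{1/p'}.
$$
Summing over the products, we obtain the bound $s^{1/p'}W'$. Splitting $\cB$ instead of $\cA$ gives $s^{1/p}W$.

For a light pair, \eqref{Ap} applied to $3P$ gives $\mu(F)^{1/p'}\nu(G)^{1/p}\lesssim2^{-(8d+1)s}A|P|$. Also $|P|\le2^{4ds}\min\{|F^*|,|G^*|\}$. So the corresponding term of \eqref{light} is at most $C2^{-(4d+1)s}A\alpha_F\beta_G$. Each $F$ and each $G$ occurs in at most $C2^{4ds}$ near pairs, and H\"older's inequality proves \eqref{light}.
\end{proof}

Let $\cX$ be the set of all pairs which are not heavy and satisfy $\ell(G^*)\le\ell(F^*)$. We shall prove that
\begin{equation}\label{goal}
\sum_{\cX}|B(f_F,g_G)|\lesssim N^{\theta(p)}W'+2^{-cs}A\log_{(N)}Q.
\end{equation}
The only facts about near pairs used below are \eqref{notnear} and \eqref{light}, and both are symmetric in $F$ and $G$. So the pairs with $\ell(F^*)<\ell(G^*)$ that are not heavy satisfy the same estimate with $N^{\theta(p')}W$ as the first term. Together with \eqref{heavy} this proves Theorem \ref{main}, once $s$ is a sufficiently large fixed multiple of $m$.

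Write $\ell_G=\ell(G^*)$ and $k_G(R)=\log_2(\ell(R)/\ell_G)$. For each $G$ there are boundedly many $F$ with $0\le k_G(F^*)\le r+1$ and $\dist(F^*,G^*)<\ell_G$. By Lemma \ref{count} these pairs contribute at most $CW'$, and we remove them from $\cX$. This removes all pairs with $G=I_0$, so $G^*$ is admissible from now on.

For the remaining pairs we treat separately the two \emph{pieces} of $f_F$: the piece $h_F$, carried by the cube $R=F$, and the piece $v_F$, carried by $R=F^*$. By \eqref{adm}, for each piece one of the following holds:
\begin{itemize}
\item \emph{long range}: $\dist(R,G^*)\ge\ell_G$;
\item \emph{short range}: $G^*\subset R$ and $k_G(R)>r$.
\end{itemize}

\section{The long range interaction}

Let $\psi$ be a bounded compactly supported function which vanishes where $\dist(y,G^*)<\ell_G$. Put
$$
\mathsf P_G(\psi)=\int\frac{\ell_G^\eps\,|\psi(y)|}{\dist(y,G^*)^{d+\eps}}\,d\mu(y),\qquad\cE_G(\psi)=\|g_G\|_{L^1(\nu)}\mathsf P_G(\psi).
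$$
Since $g_G$ has mean zero, we may subtract from $K(x,y)$ its value at the center of $G^*$. Using \eqref{kernel} when $\dist(y,G^*)\ge\sqrt d\,\ell_G$, and the size estimate otherwise, we get
\begin{equation}\label{crude}
|B(\psi,g_G)|\lesssim\cE_G(\psi)\lesssim b_G\nu(G)\|\psi\|_{L^1(\mu)}/|G^*|.
\end{equation}
Suppose moreover that $\psi$ vanishes where $\dist(y,G^*)<2^{k(1-\gamma)}\ell_G$, for some $k\ge0$. Then $2^k\ell_G+|x-y|\lesssim2^{k\gamma}\dist(y,G^*)$ whenever $x\in G^*$ and $\psi(y)\ne0$. As $\gamma(d+\eps)=\eps/2$, it follows that
\begin{equation}\label{decay}
\cE_G(\psi)\lesssim2^{-k\eps/2}\int|g_G|\,\Pi_{2^k\ell_G}|\psi|\,d\nu.
\end{equation}
Finally, for any fixed integers $j$ and $k$,
\begin{equation}\label{slice}
\sum_G\ \sum_{F:\,k_G(F)=j}\int|g_G|\,\Pi_{2^k\ell_G}\varphi_F\,d\nu\lesssim A.
\end{equation}
Indeed, by Lemma \ref{poisson} and \eqref{quasi} the terms with $\ell_G=2^i$ contribute at most
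$$
CA\Big(\sum_{\ell(F)=2^{i+j}}\alpha_F^p\Big)^{1/p}\Big(\sum_{\ell_G=2^i}\beta_G^{p'}\Big)^{1/p'},
$$
and we sum over $i$ by H\"older's inequality.

The long range terms fall into three classes.
\begin{itemize}
\item The pair is near, and hence light. By \eqref{crude} and \eqref{light} these terms contribute at most $C2^{-s}A$.
\item The pair is not near and $k_G(F^*)\le s$. By \eqref{notnear} we may use \eqref{decay} with $k=s$. There are $s+2$ possible values of $k_G(F)$, so \eqref{slice} gives $Cs2^{-s\eps/2}A$.
\item The pair is not near and $k_G(F^*)>s$. By \eqref{adm} we may use \eqref{decay} with $k=k_G(F)\ge s$. Then \eqref{slice} gives $C\sum_{k\ge s}2^{-k\eps/2}A$.
\end{itemize}
So the whole long range sum is at most $C2^{-cs}A$.

\section{The short range interaction. Marked cubes}\label{short}

\subsection{Reduction to a positive sum}

For each $G$ consider the chain of nested cubes
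$$
\cC(G)=\{S\in\cF:\ S\supset G^*,\ k_G(S)>r\}.
$$
Split it into $\cC_0(G)$, where $k_G(S)<s$, and $\cC_1(G)$, where $k_G(S)\ge s$. If $S$ is not the smallest cube of the chain, let $S_G$ be the next one. It is the child of $S$ containing $G^*$.

We shall \emph{mark} some cubes in each chain. The weak type estimate is used at the marked cubes, and only the kernel estimates are used between them.

\begin{lm}\label{marks}
Suppose that at most $n$ cubes are marked in each chain, among them the smallest cubes of $\cC_0(G)$ and of $\cC_1(G)$, when these exist. Then the sum of the absolute values of the short range terms is at most $C(n^{1/p'}W'+2^{-s}A+\mathfrak R)$, where
$$
\mathfrak R=\sum_G\ \sum_{S\in\cC_1(G)\ {\rm unmarked}}a_S\,\cE_G(\one_{S\setminus S_G}).
$$
\end{lm}

\begin{proof}
Say that $S$ is the \emph{owner} of $h_S$ and of all $v_F$ with $F\in\ch S$. In every short range term $B(\psi,g_G)$ the owner $S$ of the piece $\psi$ belongs to $\cC(G)$. The terms with marked owners contribute at most $Cn^{1/p'}W'$, by Lemma \ref{count}.

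If $S$ is unmarked, let $S^\flat$ be the largest marked cube of $\cC(G)$ inside $S$. It lies in a child of $S$, so $\psi$ has a constant value $z_\psi$ on it, and
$$
\psi=z_\psi\one_{S^\flat}+\psi\one_{S\setminus S^\flat}.
$$
By Lemma \ref{corona}(iii), the sum of $|z_\psi|$ over the pieces owned by $S$ is at most $Ca_S$. By Lemma \ref{corona}(i), the sum of $a_S$ over the cubes with a given $S^\flat$ is at most $a_{S^\flat}$. So the first summands contribute at most
$$
C\sum_G\ \sum_{S\in\cC(G)\ \rm marked}|B(a_S\one_S,g_G)|\lesssim n^{1/p'}W',
$$
again by Lemma \ref{count}.

By \eqref{adm}, we can apply \eqref{crude} to the second summands. Suppose first that $S\in\cC_0(G)$ and that $\psi$ is a piece of $f_F$. Then $F^*\supset G^*$ and $k_G(F^*)\le s$. By \eqref{notnear} the pair $(F,G)$ is near, and it is light because it belongs to $\cX$. By \eqref{light} these terms contribute at most $C2^{-s}A$.

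If $S\in\cC_1(G)$, the pieces owned by $S$ contribute at most $Ca_S\cE_G(\one_{S\setminus S^\flat})$. The set $S\setminus S^\flat$ is the union of the sets $S'\setminus S'_G$ over the cubes of the chain with $S^\flat\subsetneq S'\subset S$. All of these are unmarked cubes of $\cC_1(G)$. Since $\sum_{S\supset S'}a_S\le2a_{S'}$, the total is at most $C\mathfrak R$.
\end{proof}

In $\cC_0(G)$ we mark only the smallest cube. There are two ways to mark $\cC_1(G)$.

\subsection{Marking by bands of scales}

This choice works for every $p$. Let $\Lambda_j=\log_{(j)}Q$, so that $\Lambda_1\ge\dots\ge\Lambda_N\ge1$, and let $\Gamma=(2/\eps)\max\{3,p'\}$. Let $n_1<\dots<n_J$ be the distinct values of $\lceil\Gamma\Lambda_j\rceil$, $1\le j\le N$. Put $n_0=0$ and $n_{J+1}=\infty$. For $0\le i\le J$, the $i$-th \emph{band} of $\cC_1(G)$ consists of the cubes with
$$
s+n_i\le k_G(S)<s+n_{i+1}.
$$
Mark the smallest cube of each nonempty band. At most $N+2$ cubes of the chain are then marked. If $S$ is unmarked, $S_G$ lies in the same band as $S$.

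Let $i<J$. By \eqref{adm} for the cube $S_G$, we can apply \eqref{decay} to $\one_{S\setminus S_G}$ with $k=s+n_i$. There are at most $n_{i+1}$ values of $k_G(S)$ in the band. By \eqref{slice}, the $i$-th bands contribute to $\mathfrak R$ at most
$$
C2^{-s\eps/2}A\cdot n_{i+1}2^{-n_i\eps/2}.
$$
For $i=0$ the last factor is $n_1\lesssim\Lambda_N$. For $1\le i<J$ there is $j$ with $n_{i+1}=\lceil\Gamma\Lambda_j\rceil$ and $n_i=\lceil\Gamma\Lambda_{j+1}\rceil\ge\Gamma\log_2\Lambda_j$. The last factor is then at most $n_{i+1}\Lambda_j^{-3}\lesssim n_{i+1}^{-2}$. So all the bands with $i<J$ contribute at most $C2^{-s\eps/2}A\Lambda_N$.

For the last band we use Buckley's estimate \cite{Buc} of the Hardy--Littlewood maximal operator, $\|M\|_{L^p(w)}\lesssim Q^{1/(p-1)}$. Fix $k\ge s+n_J$, and consider the terms with $k_G(S_G)=k$. Each $G$ occurs in at most one of them. We have $\Pi_t\one_S\lesssim M(\sigma\one_S)$ for all $t$, and
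$$
\|M(\sigma\one_S)\|_{L^p(\nu)}\lesssim Q^{1/(p-1)}\mu(S)^{1/p}.
$$
By \eqref{decay}, \eqref{quasi} and H\"older's inequality, these terms add up to at most $C2^{-k\eps/2}Q^{1/(p-1)}$. Since $2^{-n_J\eps/2}\le Q^{-p'}$, the sum over $k$ is at most $C2^{-s\eps/2}$.

Thus $\mathfrak R\lesssim2^{-s\eps/2}A\log_{(N)}Q$. By Lemma \ref{marks}, \eqref{goal} holds with $N^{1/p'}W'$ as the first term. This is what we need when $p\le1+d/\eps$.

\subsection{A bounded number of marks when $p>1+d/\eps$}

Now $\eps_0=\eps-d(p'-1)>0$. Put $\delta=2^{-s\eps_0/2}$. Let $S_1\supsetneq\dots\supsetneq S_q$ be the cubes of $\cC_1(G)$. Let $e$ be the first index smaller than $q$ for which
\begin{equation}\label{cross}
\sum_{i\le e}a_{S_i}\mathsf P_G(\one_{S_i\setminus S_{i+1}})>\delta Ab_G^{p'-1},
\end{equation}
and let $e=q$ if there is none. Mark $S_q$ and the cubes $S_i$ with $e\le i\le e+r+1$. The indices $i<e$ contribute to $\mathfrak R$ at most $C\delta A\sum_Gb_G^{p'}\nu(G)\lesssim\delta A$.

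Let $S=S_i$ with $e+r+2\le i<q$. Then $S$ is admissible and $\ell(S_{e+1})\ge2^{r+1}\ell(S)$. By \eqref{adm}, the disjoint sets in \eqref{cross} all lie at distance at least $\ell(S)$ from $S$. Their coefficients are at most $a_S$. By \eqref{Ap},
$$
\frac{\mu(2^jS)}{|2^jS|}\le A^{p'}\Big(\frac{2^{jd}|S|}{\nu(S)}\Big)^{p'-1}.
$$
Since $\eps_0>0$, we can sum over $j$ and obtain
$$
\delta Ab_G^{p'-1}\lesssim a_S\sum_{j\ge0}\Big(\frac{\ell_G}{2^j\ell(S)}\Big)^\eps\frac{\mu(2^jS)}{|2^jS|}\lesssim a_SA^{p'}\Big(\frac{\ell_G}{\ell(S)}\Big)^{\eps_0}\Big(\frac{|G^*|}{\nu(S)}\Big)^{p'-1}.
$$
Here $(\ell_G/\ell(S))^{\eps_0}\le\delta^2$. Therefore $b_G\lesssim\delta^{p-1}Aa_S^{p-1}|G^*|/\nu(S)$, and \eqref{crude} gives
$$
a_S\,\cE_G(\one_{S\setminus S_G})\lesssim\delta^{p-1}A\,\alpha_S^p\,\frac{\nu(G)}{\nu(S)}.
$$
By Lemma \ref{corona}(ii) for $\cG$, we have $\sum_{G\subset S}\nu(G)\le2\nu(S)$. Summing first over $G$ and then over $S$, we find $\mathfrak R\lesssim(\delta+\delta^{p-1})A$.

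Each chain has at most $r+4$ marks. So Lemma \ref{marks} gives \eqref{goal} with $\theta(p)=0$, and Theorem \ref{main} is proved.

\section{The proof of Theorem \ref{lower}. An iterated construction}\label{example}

The notation of Sections \ref{begin}--\ref{short} is no longer in force. We assume that $\eps\le d/(p-1)$, and we may take $\lambda$ to be an integer. We first build a kernel and a pair of atomic measures in $n$ steps. Each step adds a new input of norm one, and all the inputs produce the same output $\lambda\Psi_n$. Afterwards the two measures are turned into one weight.

\subsection{The atomic systems}

Let $\mathbb B$ be the closed unit ball. Fix a Lipschitz function $0\le\chi\le1$, supported in $\mathbb B$ and equal to $1$ on $\frac12\mathbb B$. Let $C_0$ be a large constant, and put
$$
H_0=C_0\lambda,\qquad H_n=2^{2^{2^{H_{n-1}}}}.
$$

\begin{lm}\label{system}
For each $n\ge0$ there are measures $\mu_n,\nu_n$ with disjoint finite supports in $\frac12\mathbb B$, a function $f_n\ge0$ on the atoms of $\mu_n$, and Lipschitz functions $\Psi_n\ge0$, $K_n\ge0$ supported in $\mathbb B$ and $\mathbb B\times\mathbb B$, with the following properties. Write $T_nf=\int K_n(\cdot,y)f(y)\,d\mu_n(y)$.
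\begin{enumerate}
\item[(a)] $\mu_n(\R)\le2$ and $\nu_n(\R)\le1$. The masses and mutual distances of all atoms are at least $1/H_n$. The suprema and Lipschitz constants of $\Psi_n$ and $K_n$ are at most $H_n$.
\item[(b)] $\|\Psi_n\|_{L^p(\nu_n)}=1$, $\|f_n\|_{L^p(\mu_n)}^p=n$ and $T_nf_n\ge\lambda n\Psi_n$.
\item[(c)] $\mu_n(E)^{1/p'}\nu_n(E)^{1/p}\lesssim(\diam E)^d$ for every set $E$.
\item[(d)] $cK_n$ satisfies the \cz kernel estimates, and $\int K_n(x,y)|\psi(y)|\,dy\lesssim M\psi(x)$.
\item[(e)] $\int_ET_nf\,d\nu_n\lesssim\|f\|_{L^p(\mu_n)}\nu_n(E)^{1/p'}$ for all $f\ge0$ and all $E$.
\item[(f)] $\|T_n\one_E\|_{L^p(\nu_n)}\lesssim\lambda\,\mu_n(E)^{1/p}$ for all $E$.
\end{enumerate}
The constants do not depend on $n$ or $\lambda$.
\end{lm}

We call these data the system $X_n$. For $X_0$ take $\mu_0=0$, $\nu_0=\delta_0$, $K_0=0$ and $\Psi_0=\chi$.

For $s,t>0$ put $\rho(s,t)=(s^{1/p'}t^{1/p})^{1/d}$. The \emph{$(s,t)$-copy} of a system at a point $z$ is obtained by transporting it with the map $x\mapsto z+\rho x$, where $\rho=\rho(s,t)$, and multiplying $\mu,\nu,K,\Psi,f$ by $s,t,\rho^{-d},t^{-1/p},s^{-1/p}$ respectively. This preserves (b)--(f), with the same constants.

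\medskip
\noindent{\bf Parameters.} Suppose that $X_{n-1}$ is given, and write $H=H_{n-1}$. Then $H\ge\max\{2^n,C_0\lambda\}$. Let $c_0$ be a large constant depending on $p$, chosen before $C_0$. Put
$$
\eta=H^{-c_0},\qquad J=\lceil H^3/\eta\rceil,\qquad\pi_j=\frac{4^{-jdp'}}{\sum_{i=1}^J4^{-idp'}}\quad(1\le j\le J),
$$
$$
L=\lceil H^{2p}/\pi_J\rceil,\qquad\tau=(2HJ^L)^{-1},\qquad t_k=\tau^{k+1}.
$$
Let $u$ run over the words of length $0\le|u|\le L$ in the letters $1,\dots,J$. Let $\pi_u$ be the product of the $\pi_j$ over the letters of $u$. For $|u|<L$ put $m_u=\pi_u/L$. Then
\begin{equation}\label{mu}
\sum_{|u|<L}m_u=1,\qquad m_u\le H^{-2p}\pi_{uj}\quad(1\le j\le J).
\end{equation}

\noindent{\bf Geometry.} Let $z_\emptyset=0$. For $|u|<L$ put
$$
r_{uj}=\rho(\pi_{uj},t_{|u|}),\qquad z_{uj}=z_u+r_{uj}e_1,\qquad\rho_u=\rho(\eta m_u,t_{|u|}),
$$
and consider the closed balls $B_u=B(z_u,\rho_u)$ and $D_{uj}=B(z_{uj},r_{uj}/4)$. The numbers $r_{uj}$ decrease by the factor $4$ as $j$ increases by one. For large $C_0$ we also have
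$$
\rho_u\le r_{uj}/100,\qquad r_{uji}\le r_{uj}/100,\qquad r_j\le1/100.
$$
Hence $B_u,D_{u1},\dots,D_{uJ}$ are disjoint. They lie in $B(z_u,r_u/8)$ if $u\ne\emptyset$, and in $\frac12\mathbb B$ if $u=\emptyset$. In particular, all the balls $B_u$ are disjoint.

\medskip
\noindent{\bf Definition of $X_n$.} For $|u|<L$ let $X^u=(\mu^u,\nu^u,K^u,\Psi^u,f^u)$ be the $(\eta m_u,t_{|u|})$-copy of $X_{n-1}$ at $z_u$. It lives in $B_u$. Put
$$
\mu_n=\sum_{|u|=L}\pi_u\delta_{z_u}+\sum_{|u|<L}\mu^u,\qquad\nu_n=\sum_{|u|<L}\nu^u,\qquad\Psi_n=\sum_{|u|<L}m_u^{1/p}\Psi^u.
$$
The atoms $z_u$ with $|u|=L$ are called \emph{new}, and the other atoms of $\mu_n$ \emph{old}. Let $f_n=1$ on the new atoms, and $f_n=m_u^{1/p}f^u$ on the atoms of $\mu^u$. Finally, let $K_n=\sum_{|u|<L}K^u+K^{\rm new}$, where
\begin{equation}\label{Knew}
K^{\rm new}(x,y)=\frac\lambda J\sum_{|u|<L}\sum_{j=1}^J\frac{m_u^{1/p}}{\pi_{uj}}\,\Psi^u(x)\,\chi\Big(\frac{4(y-z_{uj})}{r_{uj}}\Big).
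\end{equation}

For $v\ne\emptyset$ let $C_v$ be the set of atoms of both measures in $D_v$, and let $C_\emptyset$ be the set of all atoms. For $v\ne\emptyset$ we have $C_v\subset B(z_v,r_v/8)$. The new atoms of $C_v$ have total mass $\pi_v$, and the old ones have total mass at most $2\eta\pi_v$. Also $\nu_n(C_v)\le\sum_{i\ge0}J^it_{|v|+i}\le2t_{|v|}$. The part of $T_n$ given by \eqref{Knew} is
\begin{equation}\label{Tnew}
T^{\rm new}f=\lambda\sum_{|u|<L}m_u^{1/p}\alpha_u(f)\Psi^u,\qquad\alpha_u(f)=\frac1J\sum_{j=1}^J\frac1{\pi_{uj}}\int_{C_{uj}}f\,d\mu_n.
\end{equation}
The rest of $T_n$ is the direct sum of the operators of the copies.

\subsection{The proof of Lemma \ref{system}}

\noindent{\bf (a) and (b).} The total masses have just been estimated. The reciprocals of the masses and distances, the suprema and the Lipschitz constants are all bounded by a fixed power of $HJL/(\eta\tau^L\pi_J^L)$. This number is at most $2^{CL^3}$, and $L\le2^{H^C}$. So (a) holds if $C_0$ is large. Property (b) follows from \eqref{mu}, \eqref{Tnew} and $\alpha_u(f_n)\ge1$.

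\medskip
\noindent{\bf (c).} We may assume that $E$ consists of atoms and contains atoms of both measures. If it lies in one $B_u$, we use the induction hypothesis, with no change in the constant. Otherwise take the longest word $u$ with $E\subset C_u$. Then $E$ meets at least two of the sets $B_u,C_{u1},\dots,C_{uJ}$. Let $j$ be the least index for which $E$ meets $C_{uj}$.

The set $C_{uj}$ is at distance at least $7r_{uj}/8$ from $z_u$, while $B_u$ and the sets $C_{ui}$ with $i>j$ lie within $r_{uj}/3$ of $z_u$. So $\diam E\ge r_{uj}/2$. On the other hand, $\mu_n(E)\le2\eta m_u+2\sum_{i\ge j}\pi_{ui}\lesssim\pi_{uj}$ and $\nu_n(E)\le2t_{|u|}$. The definition of $r_{uj}$ gives (c).

\medskip
\noindent{\bf (d).} Write $\rho=\rho_u$ and $r=r_{uj}$. The corresponding term of \eqref{Knew} is
$$
a\,\Psi_{n-1}\Big(\frac{x-z_u}\rho\Big)\chi\Big(\frac{4(y-z_{uj})}r\Big),\qquad\text{where}\quad ar^d=\frac\lambda J\Big(\frac{m_u}{\pi_{uj}}\Big)^{1/p}=\frac\lambda{J\eta^{1/p}}\Big(\frac\rho r\Big)^{d/(p-1)}.
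$$
Here we use the assumption $\eps\le d/(p-1)$. With the choice of $J$ it gives $aH\le2^{-n}(\rho/r)^\eps r^{-d}$. So the term is bounded by $2^{-n}(\rho/r)^\eps r^{-d}$, and its $\eps$-H\"older seminorm in either variable is at most $C2^{-n}r^{-d-\eps}$. It is supported in $B_u\times D_{uj}$, where $|x-y|\approx r$. These estimates are invariant under taking copies.

Unwinding the recursion, we write $K_n$ as a sum of $n$ layers. The $i$-th layer consists of copies of the terms introduced at step $i$, and their supports are pairwise disjoint. A difference of two values of one layer therefore involves at most two terms, and under the condition in \eqref{kernel} both have $r\approx|x-y|$. So the $i$-th layer satisfies the kernel estimates with constant $C2^{-i}$.

For fixed $x$, the nonzero terms of a layer all belong to one ball $B_u$. So the integral of the $i$-th layer against $|\psi|\,dy$ is at most $C2^{-i}\sum_j(\rho_u/r_{uj})^\eps M\psi(x)\lesssim2^{-i}M\psi(x)$. Summing over $i$ proves (d).

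\medskip
\noindent{\bf (e).} By H\"older's inequality, the direct sum of the copies satisfies (e) with the same constant as $T_{n-1}$. So it is enough to prove (e) for $T^{\rm new}$ with constant $C2^{-n}$. Let $\Omega_k=\bigcup_{|u|=k}B_u$. By H\"older's inequality and \eqref{mu},
$$
\int_{\Omega_k}(T^{\rm new}f)^p\,d\nu_n=\lambda^p\sum_{|u|=k}m_u\alpha_u(f)^p\le\Big(\frac{2\lambda}{H^2}\Big)^p\|f\|_{L^p(\mu_n)}^p.
$$
Let $k_0$ be the least $k$ with $\nu_n(E\cap\Omega_k)>0$. By (a) for $X_{n-1}$, we have $\nu_n(E)\ge t_{k_0}/H$. So for $k>k_0$,
$$
\nu_n(\Omega_k)\le J^Lt_k\le HJ^L\tau^{k-k_0}\nu_n(E)\le2^{-(k-k_0)}\nu_n(E).
$$
Apply H\"older's inequality on each $E\cap\Omega_k$ and sum over $k\ge k_0$. The resulting constant is $C\lambda/H^2\le C2^{-n}$.

\medskip
\noindent{\bf (f).} Let $q=(1+p)/2$. We claim that if $\mu_n(E\cap C_v)\le b\pi_v$ for all $v\ne\emptyset$, then
\begin{equation}\label{carl}
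\sum_{|u|<L}m_u\alpha_u(\one_E)^q\lesssim b^{q-1}\mu_n(E).
\end{equation}
Give the word $v=uj$ the weight $m_u/J$. By \eqref{mu}, $v$ and all its extensions have total weight at most $2\pi_v$. Consider the words with $\mu_n(E\cap C_v)>t\pi_v$. Passing to those that do not extend another such word, we see that their total weight is at most $2\mu_n(E)/t$. Integration against $qt^{q-1}dt$ over $(0,b)$ and Jensen's inequality give \eqref{carl}.

Split a set $E$ of atoms of $\mu_n$ into $E^{\rm new}$ and $E^{\rm old}$. Apply \eqref{carl} to these sets with $b=1$ and $b=2\eta$. Writing $\alpha_u=\alpha_u(\one_E)\le2$, we get for large $c_0$
\begin{equation}\label{carl2}
\sum_um_u\alpha_u^q\lesssim\mu_n(E^{\rm new})+H^{-1}\mu_n(E^{\rm old}).
\end{equation}

Let $R_n$ be the least constant in $\|T_n\one_E\|_{L^p(\nu_n)}^p\le R_n\lambda^p\mu_n(E)$. The triangle inequality on each $B_u$ gives
$$
\|T_n\one_E\|_{L^p(\nu_n)}^p\le\lambda^p\sum_um_u(\alpha_u+y_u)^p,\qquad y_u^p=R_{n-1}\mu^u(E)/m_u.
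$$
By (a) we have the rough bound $R_{n-1}\le(2H)^p$. Hence $y_u^p\le2\eta(2H)^p$, and so $y_u^{p-q}\le H^{-q}$ for large $c_0$. If $\alpha_u>y_u/H$, it follows that $y_u^p\le\alpha_u^q$. Whether or not $\alpha_u>y_u/H$, we therefore have
$$
(\alpha_u+y_u)^p\le(1+1/H)^py_u^p+C\alpha_u^q.
$$
With \eqref{carl2} this gives $R_n\le\max\{C,\ (1+2^{-n})^pR_{n-1}+C2^{-n}\}$. Since $R_0=0$, the sequence $R_n$ is bounded. Lemma \ref{system} is proved. \qed

\subsection{From two measures to one weight}

Let $A=cQ^{1/p}$ with $c$ small. Now write $H=H_n$, and assume that $A\ge H^{C_1}$ for a large constant $C_1$. Spread each atom uniformly over the ball of radius $H^{-2}$ centered at it. These balls are disjoint. We obtain from $\nu_n$ and $\mu_n$ densities $\tilde\nu$ and $\tilde\mu$, carried by disjoint sets $U,V\subset\mathbb B$, on which they lie between $1/H$ and $CH^{2d}$. Define
$$
w=A\tilde\nu\ \text{ on }U,\qquad w=(A\tilde\mu)^{1-p}\ \text{ on }V,\qquad w=1\ \text{ elsewhere}.
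$$
Then $w\le1+A\tilde\nu$ and $\sigma\le1+A\tilde\mu$. For every cube $I$,
$$
\langle w\rangle_I^{1/p}\langle\sigma\rangle_I^{1/p'}\lesssim(AH^{2d})^{1/p}+(AH^{2d})^{1/p'}+A\langle\tilde\nu\rangle_I^{1/p}\langle\tilde\mu\rangle_I^{1/p'}.
$$
The first two terms are at most $A$. The last one vanishes unless $I$ meets both $U$ and $V$. In that case $\diam I\ge H^{-2}$, and (c) for the $H^{-2}$-neighborhood of $I$ bounds it by $CA$. So $[w]_{A_p}\le Q$ if $c$ is small.

Let $T_{\lambda,n}$ be the integral operator with kernel $K_n$ with respect to Lebesgue measure. Let $\tilde T$ have the kernel $\tilde K$ which vanishes off $U\times V$, and which equals $K_n(x_0,y_0)$ on the product of the balls around an atom $x_0$ of $\nu_n$ and an atom $y_0$ of $\mu_n$. On $U\times V$ we have $|K_n-\tilde K|\le1$. Moreover $K_n\le H$, $w\le1$ off $U$, $\sigma\le1$ off $V$, and $w(\mathbb B)+\sigma(\mathbb B)\lesssim A$. H\"older's inequality gives
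$$
\|T_{\lambda,n}-\tilde T\|_{L^p(w)}\lesssim A+H(A^{1/p}+A^{1/p'})\lesssim A.
$$

On the ball around $x_0$, the function $\tilde T(f\sigma)$ equals $A\,T_n\bar f(x_0)$, where $\bar f(y_0)$ is the average of $f$ over the ball around $y_0$. The same is true for the transposes. So the strong norm and the two weak norms of $\tilde T$ are $A$ times those of $T_n$. For $T_n$, the weak norm is at most $C$ by (e). The weak norm of its transpose is at most $C\lambda$ by (f) and duality. Its strong norm is at least $\lambda n^{1/p'}$ by (b). Consequently $T_{\lambda,n}$ satisfies
$$
W\lesssim A,\qquad W'\lesssim\lambda A,\qquad\|T_{\lambda,n}\|_{L^p(w)}\ge(\lambda n^{1/p'}-C)A.
$$
Since $\log^*H_n\le\log^*\lambda+3n+C$, the condition $A\ge H_n^{C_1}$ holds for $n=\lfloor(\log^*Q-\log^*\lambda-C')/3\rfloor$ with a suitable constant $C'$. This gives the estimates of Theorem \ref{lower}.

To get a single operator, translate the countably many $T_{\lambda,n}$ to disjoint unit balls, add them, and multiply the sum by a small constant. By (d) the result is a \cz operator, pointwise dominated by $M$. The translated weight equals $1$ outside one of the balls, so the other summands together have norm at most $C$ on $L^p(w)$. Theorem \ref{lower} is proved.

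\section{The proof of Theorem \ref{formula}}\label{formulasec}

For the upper bound apply Theorem \ref{main} with
$$
N=1+(\log^*Q-\log^*\lambda)_+,\qquad m=\lceil\log_2(2+1/\lambda)\rceil.
$$
Then $\log_{(N)}Q\le\tow((\log^*\lambda-1)_+)\le\max\{1,\lambda\}$, so that $2^{-m}\log_{(N)}Q\le\lambda$. This gives $\Phi(Q,\lambda)\lesssim\lambda Q^{1/p}(N^\theta+m^{\theta_0})$.

Multiples of the identity show that $\Phi(Q,\lambda)\ge\frac12\lambda Q^{1/p}$. It remains to obtain each of the two terms of the formula when it is large.

If $\theta=\theta(p)$ and $\lambda\ge1$, the first term is given by Theorem \ref{lower}, after multiplying the operator by a small constant. If $\lambda<1$, we take the example for $\lambda=1$ and multiply it by $\lambda$. If $\theta=\theta(p')$, we use $p'$ and $Q^{p'-1}$ in place of $p$ and $Q$, and then pass to the transpose and the dual weight. This changes $\log^*Q$ by a bounded amount.

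For the second term let $\lambda\le2^{-d-1}$, $A=Q^{1/p}$ and $k=\lfloor(d+1)^{-1}\log_2(1/\lambda)\rfloor$. Let $w=A$ on $\mathbb B$, $w=A^{1-p}$ on $\mathbb B+4e_1$, and $w=1$ elsewhere. Then $[w]_{A_p}\le\sup w/\inf w=Q$. Consider the rank one kernel
$$
K(x,y)=\delta\,\frac{\chi(x)}{(|x|+2^{-k})^{d/p}}\,\frac{\chi(y-4e_1)}{(|y-4e_1|+2^{-k})^{d/p'}},\qquad\delta=c\lambda k^{\theta_0-1}.
$$
Its supremum and Lipschitz constant are at most $C\delta2^{(d+1)k}$, and $|x-y|\approx1$ on its support. So for small $c$ it defines a \cz operator $T$. With respect to Lebesgue measure, the two fractions have norms of order $k^{1/p}$ in $L^p$ and $k^{1/p'}$ in $L^{p'}$, while their weak norms are of order one. Therefore
$$
W+W'\lesssim\delta A(k^{1/p'}+k^{1/p})\lesssim c\lambda A,\qquad\|T\|_{L^p(w)}\approx\delta Ak=c\lambda Ak^{\theta_0}.
$$
This gives the second term, and Theorem \ref{formula} is proved.

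\section{Discussion}

In the proof of Theorem \ref{main} the size of $[w]_{A_p}$ enters only through \eqref{Ap} and through Buckley's estimate. The latter serves only to decide where the last band begins. The constant of the maximal function, which produces the term $[w]_{A_2}$ in \eqref{ptv}, thus ends up under $N$ logarithms.

Theorem \ref{formula} describes the class of all operators satisfying \eqref{kernel}. For an individual operator the factor with $\log^*$ may be absent, as it is for the vector of Riesz transforms at $p=2$ by \cite{LSVW}. We have not considered kernels that are only Dini continuous. Our choice of bands relies on the power decay in \eqref{decay}.

\begin{thebibliography}{LSVW}

\bibitem[ASU]{ASU} M. Alexis, E. Sawyer, I. Uriarte-Tuero, \emph{A weak to strong type $T1$ theorem for general smooth Calder\'on--Zygmund operators with doubling weights, II}, arXiv:2111.06277.

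\bibitem[Buc]{Buc} S. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993), 253--272.

\bibitem[Bur]{Bur} D. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[CF]{CF} R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem[Dav]{Dav} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970), 187--190.

\bibitem[HMW]{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973), 227--251.

\bibitem[H1]{H1} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. 175 (2012), 1473--1506.

\bibitem[H2]{H2} T. Hyt\"onen, \emph{Representation of singular integrals by dyadic operators, and the $A_2$ theorem}, arXiv:1108.5119.

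\bibitem[HL]{HL} T. Hyt\"onen, M. Lacey, \emph{The $A_p$--$A_\infty$ inequality for general Calder\'on--Zygmund operators}, arXiv:1106.4797.

\bibitem[HP]{HP} T. Hyt\"onen, C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, Anal. PDE 6 (2013), 777--818.

\bibitem[Lac]{Lac} M. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. 163 (2014), 2821--2840.

\bibitem[LSSU]{LSSU} M. Lacey, E. Sawyer, C.-Y. Shen, I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. 163 (2014), 2795--2820.

\bibitem[LSU]{LSU} M. Lacey, E. Sawyer, I. Uriarte-Tuero, \emph{A two weight inequality for the Hilbert transform assuming an energy hypothesis}, J. Funct. Anal. 263 (2012), 305--363.

\bibitem[LSSW]{LSSW} J. Li, E. Sawyer, C.-Y. Shen, B. Wick, \emph{Quadratic testing for the Hilbert transform and the Riesz transforms}, arXiv:2612.37913.

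\bibitem[LSVW]{LSVW} J. Li, C.-Y. Shen, A. Volberg, B. Wick, \emph{Two-weight $T1$ theorem for the Riesz transform}, arXiv:2612.32079.

\bibitem[LMP]{LMP} L. D. L\'opez-S\'anchez, J. M. Martell, J. Parcet, \emph{Dyadic harmonic analysis beyond doubling measures}, Adv. Math. 267 (2014), 44--93.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.

\bibitem[PTV]{PTV} C. P\'erez, S. Treil, A. Volberg, \emph{On $A_2$ conjecture and corona decomposition of weights}, arXiv:1006.2630.

\bibitem[Pet]{Pet} S. Petermichl, \emph{The sharp bound for the Hilbert transform on weighted Lebesgue spaces in terms of the classical $A_p$ characteristic}, Amer. J. Math. 129 (2007), 1355--1375.

\bibitem[PV]{PV} S. Petermichl, A. Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. 112 (2002), 281--305.

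\end{thebibliography}
\end{document}
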